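\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[ruled,noend,noline,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\dis}{\mathit{dist}}
\newcommand{\err}{\mathit{err}}
\newcommand{\val}{\mathit{val}}
\newcommand{\hull}{\mathrm{Hull}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof that Convexity of Images Is Tolerantly Testable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berman, Murzabulatov, and Raskhodnikova proved that the distance from a black-and-white image to convexity can be approximated within additive error $\eps$ from $O(\eps^{-2}\log\eps^{-1})$ random pixels in time $O(\eps^{-8})$. We give a short, elementary, self-contained proof of this theorem, with $O(\eps^{-2})$ samples and time $O(\eps^{-6})$.

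Our algorithm rounds the samples to a coarse grid and finds the convex set that fits them best. The analysis views a convex set at resolutions $m=1,2,4,\dots$. Doubling the resolution changes an $O(1/m)$ fraction of the pixels, and the change is described by $O(m^{2/3})$ grid points. Since $2/3<1$, the sampling errors of the successive changes form a convergent series. An optional modification reduces the running time to $O(\eps^{-13/3})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A picture of a convex object is rarely convex pixel for pixel, because noise spoils some of the pixels. The useful question is how many pixels must be repaired, and one would like to answer it without reading the whole picture. Property testing of images was introduced by Raskhodnikova~\cite{Ras03}. Tolerant testing and distance approximation, the versions of testing that allow for noise, were introduced by Parnas, Ron, and Rubinfeld~\cite{PRR06}.

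Berman, Murzabulatov, and Raskhodnikova~\cite{BMR} studied these tasks for half-planes, convexity, and connectedness. Their main theorem~\cite[Theorem~4.1]{BMR} is the one on convexity. It states that for $\eps\in(n^{-1/6},1/4)$, the distance from an $n\times n$ image to convexity can be approximated within $\eps$ from $O(\eps^{-2}\log\eps^{-1})$ uniformly random pixels in time $O(\eps^{-8})$.

\subparagraph{Our results.}
We give a short proof of this theorem, with better bounds and for a wider range of $\eps$ (Theorem~\ref{thm:main}). Our sample complexity matches the $\Omega(\eps^{-2})$ lower bound noted in~\cite{BMR}. Table~\ref{table:results} compares the bounds.

The analysis of the sampling error uses two facts about convexity. First, a convex set meets every line in an interval. Hence drawing it at resolution $m\times m$ changes only an $O(1/m)$ fraction of the pixels. Second, the edge vectors of a convex polygon are distinct. Hence a convex polygon on an $m\times m$ grid has $O(m^{2/3})$ vertices. This bound appears in~\cite{BMR} as an obstacle: it is tight, so the VC dimension of convexity grows with the size of the image. We apply it at all resolutions at once. With $s$ samples, the step from resolution $m/2$ to resolution $m$ contributes an error of about $\sqrt{m^{2/3}/(ms)}=m^{-1/6}/\sqrt s$, up to logarithms of $m$. The sum over powers of two is $O(1/\sqrt s)$.

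This estimate holds for all convex sets simultaneously, so it places no constraints on how the algorithm searches for the best one. The search can then be a longest-path computation over segments sorted by slope.

\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|l|}
\hline
Source & Sample Complexity & Run Time & Domain\\
\hline
\cite{BMR} & $O(\eps^{-2}\log\eps^{-1})$ & $O(\eps^{-8})$ & pixels, $\eps>n^{-1/6}$\\
\cite{EGR}, first version & $\tilde O(\eps^{-2.5})$ & $\tilde O(\eps^{-5})$ & unit square\\
\cite{EGR}, revised version & $O(\eps^{-2})$ & $O(\eps^{-4.5})$ & unit square, bounded density\\
Theorem~\ref{thm:main} & $O(\eps^{-2})$ & $O(\eps^{-6})$ & pixels, $\eps>32/n$\\
Theorem~\ref{thm:fast} & $O(\eps^{-2})$ & $O(\eps^{-13/3})$ & pixels, $\eps>64/n$\\
\hline
\end{tabular}
\caption{Bounds for approximating the distance to convexity.}
\label{table:results}
\end{table}

\subparagraph{Comparison to other related work.}
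The proof in~\cite{BMR} builds a recursive family of reference polygons out of reference directions, lines, points, and boxes. It needs a geometric case analysis to show that the family approximates every convex image, Pick's theorem to convert areas to pixels, and a bound on the sum of the square roots of the areas in the recursion. Its dynamic program follows the same recursion and relies on amortized counting. We use none of these steps. We do keep their observation that a small region has a small sampling error.

The closest later work is by Eden, Glinskih, and Raskhodnikova~\cite{EGR}, who gave a simpler and faster algorithm for the continuous problem. It optimizes over polygons spanned by a random net, using the optimal-island algorithm of~\cite{islands} as a subroutine. Their first version also invokes a triangle range counting structure, Brunel's bound on the area missed by a random polygon, Valtr's bounds on random points in convex position, and VC theory. It takes more samples than~\cite{BMR}. The revised version~\cite[Theorem~4.1]{EGR} keeps the net and the island subroutine and attains $O(\eps^{-2})$ samples, so this sample bound is not new. Our proof of Theorem~\ref{thm:main} needs no net, no random polygons, and no imported subroutine, and it works directly with pixels.

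Summing errors over scales is the chaining method of Kolmogorov and Dudley. Uniform convergence at rate $1/\sqrt s$ for convex subsets of the continuous square is classical~\cite{Bol78}. It is usually derived from the entropy bounds of Dudley~\cite{Dud74} and Bronshtein~\cite{Bro76} and a chaining theorem with bracketing. Our simplification is to run the chain on nested grids and to round the samples to the last grid. Counting edge vectors then replaces the entropy bounds, and the rounding removes the need for brackets.

The individual ingredients are known, although we prove each of them in full. Coarse grids were used for convexity in~\cite{Ras03} and by Harms and Yoshida~\cite{HY}, whose general method gives $O(\eps^{-4})$ samples in the plane. The vertex bound goes back to Jarn\'{\i}k~\cite{Jar26}, and we give its usual proof (see, e.g., \cite[Lemma~3.1]{HP}). Agnostic learning of polygons by maximizing a weight appears in Fischer~\cite{Fis95}. Our dynamic program is a folklore variant of those of Chv\'atal and Klincsek~\cite{CK80} and Eppstein et al.~\cite{EORW}, arranged so that collinear points need no special treatment.

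\subparagraph{Open questions.}
We do not know whether the running time can be made nearly linear in the number of samples. Also, the constant in our sample bound is large, and we have not tried to find the best one.

\subparagraph{Organization.}
Section~\ref{sec:defs} fixes the notation. Section~\ref{sec:convexity} contains the entire proof of the main theorem and ends with a corollary on learning. Section~\ref{sec:fast}, which is not needed for that proof, improves the running time.

\section{Definitions and Notation}\label{sec:defs}

We follow the model of~\cite{BMR}. Write $[0..n)$ for $\{0,\dots,n-1\}$, $\log$ for the binary logarithm, and $\hull(Q)$ for the convex hull of $Q$. The indicator of a statement $X$ is $\mathbf 1[X]$.

\subparagraph{Image representation.}
A \emph{pixel} is a point of $[0..n)^2$. An \emph{image} $M$ gives each pixel $u$ a color $M[u]$, either 1 (black) or 0 (white). For $K\subseteq\mathbb R^2$, let $I_K$ be the image with $I_K[u]=\mathbf 1[u\in K]$.

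\subparagraph{Distance to a property.}
Let $\dis(M,M')$ be the fraction of pixels whose colors in $M$ and $M'$ are different. For a set $\mathcal P$ of images, $\dis(M,\mathcal P)$ is the minimum of $\dis(M,M')$ over $M'\in\mathcal P$.

\subparagraph{Computational tasks.}
An \emph{$\eps$-additive distance approximation algorithm} for $\mathcal P$ returns a number in $[0,1/2]$ that is within $\eps$ of $\dis(M,\mathcal P)$. A \emph{proper agnostic learner} returns a description of some $M'\in\mathcal P$ with $\dis(M,M')\le\dis(M,\mathcal P)+\eps$. Both must succeed with probability at least $2/3$. A \emph{tolerant tester}, which distinguishes distance at most $\eps_1$ from distance at least $\eps_2$, is obtained by taking $\eps=(\eps_2-\eps_1)/3$ and comparing the estimate with $(\eps_1+\eps_2)/2$.

\subparagraph{Access to the input.}
A \emph{uniform} algorithm sees only independent uniformly random pixels and their colors. Drawing a sample and performing an arithmetic operation, including integer division, take unit time.

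\section{Distance Approximation to Convexity}\label{sec:convexity}

Call an image \emph{convex} if no white pixel lies in the convex hull of its black pixels. Equivalently, it equals $I_K$ for a convex set $K\subseteq\mathbb R^2$. From now on, $K$ ranges over all convex subsets of the plane, including the empty set. The distance from the input $M$ to convexity is $d_M=\min_K\dis(M,I_K)$.

\begin{theorem}\label{thm:main}
Let $\eps\in(32/n,1/4)$. Convexity has a uniform $\eps$-additive distance approximation algorithm that takes $O(\eps^{-2})$ samples and runs in time $O(\eps^{-6})$.
\end{theorem}

This implies~\cite[Theorem~4.1]{BMR}, because $n^{-1/6}<\eps<1/4$ gives $\eps n>\eps^{-5}>1024$. We first define the coarse views of a convex set and state the algorithm.

\begin{definition}[Grids and coarse images]\label{def:coarse}
Let $k=\lceil\log(16/\eps)\rceil$, so that $16/\eps\le2^k<32/\eps<n$. For $j=0,\dots,k$, the \emph{grid} $G_j$ is the set $r\cdot[0..2^j)^2$, where $r=n/2^j$. To \emph{round} a pixel $u=(x,y)$ to $G_j$, replace it with $\rho_j(u)=(r\lfloor x/r\rfloor,\,r\lfloor y/r\rfloor)$. The \emph{coarse image} of $K$ at level $j$ is the $n\times n$ image $I_{K,j}$ with $I_{K,j}[u]=\mathbf 1[\rho_j(u)\in K]$.
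\end{definition}

Note that $G_0\subseteq\dots\subseteq G_k$ and that $I_{K,j}$ is determined by $K\cap G_j$. A coarse image need not be convex. In Algorithm~\ref{alg:main}, $C$ is an absolute constant, chosen in Section~\ref{sec:error}, and $w(K)$ is the total weight of the grid points in $K$.

\begin{algorithm}[ht]
\caption{Estimating the distance to convexity.}\label{alg:main}
\SetKwInOut{Input}{input}
\Input{$n$ and $\eps\in(32/n,1/4)$; uniform samples from an $n\times n$ image $M$.}
\DontPrintSemicolon
\BlankLine
Draw $s=\lceil C/\eps^2\rceil$ pixels $u_1,\dots,u_s$. Let $\beta$ be the number of black samples.\;
Round each sample to $G_k$. Give each $z\in G_k$ a weight $w(z)$: the number of black samples rounded to $z$ minus the number of white samples rounded to $z$.\;
Compute $W=\max_K w(K)$, as described in Section~\ref{sec:dp}.\;
\Return $\hat d=(\beta-W)/s$.\;
\end{algorithm}

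For an image $I$, let $\hat d(I)$ be the fraction of indices $i$ with $I[u_i]\ne M[u_i]$. The image $I_{K,k}$ is wrong on the black samples rounded to points outside $K$ and on the white samples rounded to points inside $K$. There are $\beta-w(K)$ such samples, so the output of the algorithm is
\begin{equation}\label{eq:output}
\hat d=\min_K\hat d(I_{K,k}).
\end{equation}
We bound the rounding error in Section~\ref{sec:rounding} and the sampling error in Section~\ref{sec:error}. Section~\ref{sec:dp} computes $W$, and Section~\ref{sec:wrap} combines the three parts.

\subsection{Closeness of the coarse images}\label{sec:rounding}

\begin{lemma}\label{lem:rounding}
For every convex set $K$ and $j=0,\dots,k$, we have $\dis(I_K,I_{K,j})\le8/2^j$.
\end{lemma}

\begin{proof}
Let $r=n/2^j\ge1$. Round each pixel in two moves, $(x,y)\to(x',y)\to(x',y')=\rho_j(x,y)$.

Fix $y$. The set $\{x\in\mathbb R:(x,y)\in K\}$ is an interval, so its indicator is constant on all but at most two of the cells $[ir,(i+1)r)$, $i\in\mathbb Z$. Each cell contains at most $\lceil r\rceil\le2r$ integers, and $x$ and $x'$ lie in the same cell. Thus, the first move changes membership in $K$ for at most $4r$ pixels in each row. The same argument on the vertical line through $(x',0)$ shows that the second move changes membership for at most $4r$ pixels in each column. In total, at most $8rn=8n^2/2^j$ pixels change color.
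\end{proof}

\subsection{Error analysis}\label{sec:error}

Define the \emph{sampling error} of an image $I$ by $\err(I)=\hat d(I)-\dis(M,I)$.

\begin{lemma}\label{lem:error}
If $C$ is a sufficiently large absolute constant then, with probability at least $5/6$, all convex sets $K$ satisfy $|\err(I_{K,k})|\le\eps/2$.
\end{lemma}

\begin{proof}
We show that each level has few coarse images and that close images have close sampling errors. Then we sum over the levels.

\begin{claim}\label{claim:count}
Let $m=2^j$. The convex hull of a subset of $G_j$ has at most $13m^{2/3}$ vertices. The number of different sets $K\cap G_j$ is at most $\exp(26(j+1)2^{2j/3})$.
\end{claim}

\begin{proof}
Rescale $G_j$ to $[0..m)^2$ and consider a hull with at least three vertices. Its edges, traversed clockwise, are distinct integer vectors. Their $\ell_1$-lengths add up to twice the width plus twice the height of the hull, which is at most $4m$. So at most $4m^{2/3}$ edges are longer than $m^{1/3}$. Being distinct, the remaining edges number at most $(2m^{1/3}+1)^2\le9m^{2/3}$.

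The set $K\cap G_j$ equals $\hull(K\cap G_j)\cap G_j$, so it is determined by the vertices of its hull. This leaves at most $(m^2+1)^{13m^{2/3}}$ possibilities, and $\ln(m^2+1)\le2(j+1)$.
\end{proof}

The next claim is a special case of Bernstein's inequality.

\begin{claim}\label{claim:tail}
If $I$ and $I'$ are fixed images with $\dis(I,I')\le\gamma$ and $0<t\le\gamma$, then
\[
\Pr\big[\,|\err(I)-\err(I')|>t\,\big]\le2e^{-st^2/(4\gamma)}.
\]
\end{claim}

\begin{proof}
The variables $Y_i=\mathbf 1[I[u_i]\ne M[u_i]]-\mathbf 1[I'[u_i]\ne M[u_i]]$ are independent, with $|Y_i|\le1$ and $\E[Y_i^2]=\dis(I,I')\le\gamma$. If $\mu$ is their common mean, then $\err(I)-\err(I')=\frac1s\sum_i(Y_i-\mu)$. Since $e^z\le1+z+z^2$ for $|z|\le1$, every $\lambda\in[-1,1]$ satisfies
\[
\E[e^{\lambda(Y_i-\mu)}]\le e^{-\lambda\mu}(1+\lambda\mu+\lambda^2\gamma)\le e^{\lambda^2\gamma}.
\]
Apply Markov's inequality to $e^{\lambda\sum_i(Y_i-\mu)}$ with $\lambda=\pm t/(2\gamma)$. Each of the two tails has probability at most $e^{s(\lambda^2\gamma-|\lambda|t)}=e^{-st^2/(4\gamma)}$.
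\end{proof}

Set $I_{K,-1}=M$ for all $K$. Since $\err(M)=0$,
\begin{equation}\label{eq:chain}
\err(I_{K,k})=\sum_{j=0}^k\big(\err(I_{K,j})-\err(I_{K,j-1})\big).
\end{equation}
For $j=0,\dots,k$, let
\[
\gamma_j=\frac{24}{2^j}\qquad\text{and}\qquad t_j=\frac{\eps}{2(j+1)(j+2)}.
\]
Then $\dis(I_{K,j},I_{K,j-1})\le\gamma_j$. This is trivial for $j=0$, and for $j\ge1$ it follows from Lemma~\ref{lem:rounding} and the triangle inequality. Also, $t_j\le\eps/4\le\gamma_j$, because $2^j<32/\eps$.

The pair $(I_{K,j},I_{K,j-1})$ is determined by $K\cap G_j$, since the grids are nested. By the two claims and a union bound, the probability that the $j$th term of~\eqref{eq:chain} exceeds $t_j$ in absolute value for some $K$ is at most
\[
2\exp\left(26(j+1)2^{2j/3}-\frac{C\cdot2^j}{384(j+2)^4}\right).
\]
The ratio $(j+2)^5/2^{j/3}$ is bounded, so a large enough absolute constant $C$ makes this probability at most $2^{-j}/12$ for all $j\ge0$. These bounds add up to at most $1/6$. If no level fails, then~\eqref{eq:chain} gives $|\err(I_{K,k})|\le\sum_jt_j\le\eps/2$ for all $K$.
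\end{proof}

\subsection{Algorithm for the heaviest convex set}\label{sec:dp}

\begin{lemma}\label{lem:dp}
Given integer weights on an $m\times m$ grid, one can find $\max_Kw(K)$, and a convex set attaining it, in time $O(m^6)$.
\end{lemma}

\begin{proof}
Rescale the grid to $[0..m)^2$ and apply the map $(x,y)\mapsto(mx+y,\,y)$. This map is linear and invertible, so it preserves convexity in both directions. It produces a set $P$ of $m^2$ weighted points whose first coordinates, denoted $x(\cdot)$, are distinct.

For $a,b\in P$ with $x(a)<x(b)$, consider the points $z\in P$ in the \emph{slab} $x(a)<x(z)\le x(b)$. We create two arcs with the following values.
\begin{itemize}
\item The value of the \emph{rightward} arc $a\to b$ is the total weight of the points in the slab that lie on or below the segment $ab$.
\item The value of the \emph{leftward} arc $b\to a$ is minus the total weight of the points in the slab that lie strictly below the segment $ab$.
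\end{itemize}
Let $L$ list the rightward arcs by decreasing slope and then the leftward arcs by decreasing slope, with ties broken arbitrarily. A \emph{tour at $p$} is a walk from $p$ to $p$, possibly empty, whose arcs form a subsequence of $L$. The value $\val(T)$ of a walk $T$ is the sum of the values of its arcs.

\begin{claim}\label{claim:tours}
Every tour $T$ at $p$ encloses a convex set $K_T$ with $w(K_T)=w(p)+\val(T)$. For every nonempty $Q\subseteq P$, some tour $T$ at the leftmost point of $Q$ visits only points of $Q$ and has $K_T=\hull(Q)$.
\end{claim}

\begin{proof}
For the empty tour, take $K_T=\{p\}$. By the order of $L$, any other tour goes right from $p$ to some point $q$ along the graph of a concave function $f$ and returns along the graph of a convex function $g$. The two functions agree at both ends, so $g\le f$. Let $K_T$ be the convex set $\{(x,y):x(p)\le x\le x(q),\ g(x)\le y\le f(x)\}$.

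A point $z=(x,y)\in P$ with $x(p)<x\le x(q)$ lies in the slabs of exactly one rightward arc and one leftward arc of $T$. Its contribution to $\val(T)$ is
\[
w(z)\big(\mathbf 1[y\le f(x)]-\mathbf 1[y<g(x)]\big)=w(z)\cdot\mathbf 1[z\in K_T].
\]
The other points of $P$ contribute nothing, and $p$ is the only one of them in $K_T$.

For the second statement, walk clockwise through the vertices of $\hull(Q)$, starting from the leftmost one. (If the hull is a segment, go there and back; if it is a point, stay.) The slopes strictly decrease on the way right and again on the way left, so this walk is a tour.
\end{proof}

Every convex set $K$ has the same weight as $\hull(K\cap P)$. By Claim~\ref{claim:tours}, $\max_Kw(K)$ is therefore the larger of $w(\emptyset)=0$ and the maximum of $w(p)+\val(T)$ over all $p\in P$ and all tours $T$ at $p$. Algorithm~\ref{alg:dp} computes this quantity.

\begin{algorithm}[ht]
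\caption{Subroutine for the weight of the heaviest convex set.}\label{alg:dp}
\SetKwInOut{Input}{input}
\Input{the weighted point set $P$.}
\DontPrintSemicolon
\BlankLine
Compute the values of all arcs and the list $L$. Set $W=0$.\;
\ForEach{$p\in P$}{
  Set $D[p]=0$ and $D[z]=-\infty$ for all $z\ne p$.\;
  \ForEach{arc $a\to b$, in the order of $L$,}{
    Set $D[b]=\max(D[b],\,D[a]+\val(a\to b))$.\;
  }
  Set $W=\max(W,\,w(p)+D[p])$.\;
}
\Return $W$.\;
\end{algorithm}

Indeed, by induction on $i$, after $i$ arcs have been scanned, $D[z]$ is the largest value of a walk from $p$ to $z$ whose arcs form a subsequence of the first $i$ arcs of $L$. Recording the successful updates lets us trace back an optimal tour. There are $O(|P|^2)$ arcs, each value is computed directly in time $O(|P|)$, and $L$ is sorted once and scanned $|P|$ times. The total time is $O(|P|^3)=O(m^6)$.
\end{proof}

\subsection{Wrapping up: proof of Theorem~\ref{thm:main} and a corollary on learning}\label{sec:wrap}

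\subparagraph{Analysis of Algorithm~\ref{alg:main}.}
By Lemmas~\ref{lem:rounding} and~\ref{lem:error}, with probability at least $5/6$, all convex sets $K$ satisfy
\begin{equation}\label{eq:uniform}
|\hat d(I_{K,k})-\dis(M,I_K)|\le|\err(I_{K,k})|+\dis(I_K,I_{K,k})\le\frac\eps2+\frac8{2^k}\le\eps.
\end{equation}
Taking minima over $K$ and using~\eqref{eq:output}, we get $|\hat d-d_M|\le\eps$. Moreover, $\hat d\in[0,1/2]$, because the values of $\hat d(I_{K,k})$ for $K=\emptyset$ and $K=\mathbb R^2$ add up to 1.

\subparagraph{Sample and time complexity.}
The algorithm draws $O(\eps^{-2})$ samples and computes the weights in time $O(\eps^{-2})$. It applies Lemma~\ref{lem:dp} with $m=2^k<32/\eps$, which takes time $O(\eps^{-6})$. Theorem~\ref{thm:main} follows.\qed

\begin{corollary}
For $\eps\in(64/n,1/2)$, convex images have a uniform proper agnostic learner that takes $O(\eps^{-2})$ samples and runs in time $O(\eps^{-6})$.
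\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg:main} with parameter $\eps/2$ and output the heaviest convex set $K$, in the original coordinates. If~\eqref{eq:uniform} holds for this run, then $\dis(M,I_K)\le\hat d+\eps/2\le d_M+\eps$.
\end{proof}

\section{Faster Distance Approximation to Convexity}\label{sec:fast}

Since Lemma~\ref{lem:error} covers all convex sets, we may restrict the search to any family that contains a nearly optimal one. We draw the permitted vertices at random, as in~\cite{EGR}, and in addition draw a much smaller set of permitted starting points. The loss is bounded by Efron's symmetry argument~\cite{Efr65}.

\begin{theorem}\label{thm:fast}
Let $\eps\in(64/n,1/4)$. Convexity has a uniform $\eps$-additive distance approximation algorithm that takes $O(\eps^{-2})$ samples and runs in time $O(\eps^{-13/3})$.
\end{theorem}

\begin{proof}
It suffices to achieve error $2\eps$ for $\eps\in(32/n,1/4)$. Let $m=2^k$, and identify $G_k$ with $P$ through the linear map in the proof of Lemma~\ref{lem:dp}. Draw two lists of fresh uniform pixels and round them to $G_k$: a list $A$ of length $\lceil12/\eps\rceil$ and a list $B$ of length $\lceil156m^{2/3}/\eps\rceil$. Run Algorithm~\ref{alg:main}, but in Algorithm~\ref{alg:dp} use only starting points $p\in A$ and arcs with both ends in $A\cup B$. The arc values still count all points of $P$. Call the result $\tilde d$ and return $\min(\tilde d,1/2)$. This truncation cannot increase the error, since $d_M\le1/2$.

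\subparagraph{Analysis of the algorithm.}
Fix a convex set $K$ with $\dis(M,I_K)=d_M$. Let $p$ be the leftmost point of $A\cap K$, let $Q=\{z\in K\cap P:x(z)\ge x(p)\}$, and let $H=\hull(\{p\}\cup(B\cap Q))$. If $A\cap K=\emptyset$, let $Q=H=\emptyset$. By Claim~\ref{claim:tours}, the restricted search considers only convex sets, and $H$ is one of them. Thus, $\hat d\le\tilde d\le\hat d(I_{H,k})$.

Let $z$ be one more rounded uniform pixel. Since $H\subseteq K$, the expectation of $\dis(I_{K,k},I_{H,k})$ is $\Pr[z\in K\setminus H]$. There are two ways for this event to happen.
\begin{itemize}
\item If $z\in K\setminus Q$, then $z$ lies in $K$ and is strictly to the left of all other entries of the list $(A,z)$ that lie in $K$. At most one entry has this property. By symmetry, the probability is at most $1/(|A|+1)\le\eps/12$.
\item Condition on $A$. If $z\in Q\setminus H$, then $z$ lies in $Q$ and is outside the hull of the other entries of $(B,z)$ that lie in $Q$. Entries with this property are distinct vertices of the hull of all entries in $Q$. By Claim~\ref{claim:count} and symmetry, the probability is at most $13m^{2/3}/(|B|+1)\le\eps/12$.
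\end{itemize}
By Markov's inequality, $\dis(I_{K,k},I_{H,k})\le\eps$ with probability at least $5/6$. With probability at least $2/3$, both this event and the event in Lemma~\ref{lem:error} hold. In that case, by~\eqref{eq:uniform} and Lemma~\ref{lem:rounding},
\[
d_M-\eps\le\hat d\le\tilde d\le\dis(M,I_{H,k})+\frac\eps2\le\dis(M,I_{K,k})+\frac{3\eps}2\le d_M+2\eps.
\]

\subparagraph{Sample and time complexity.}
The lists use $O(\eps^{-5/3})$ additional samples and define $O(\eps^{-10/3})$ arcs. In each of the $m$ rows of $P$, the points counted by an arc are those that satisfy three linear inequalities. They are consecutive, and the first and last of them can be found in constant time. With prefix sums of the weights in each row, the value of an arc is thus computed in time $O(m)=O(1/\eps)$. The list of arcs is sorted once and scanned $O(1/\eps)$ times. The total time is $O(\eps^{-13/3})$.
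\end{proof}

\begin{thebibliography}{99}

\bibitem{islands}
C.~Bautista-Santiago, J.~M. D\'{\i}az-B\'a\~nez, D.~Lara, P.~P\'erez-Lantero, J.~Urrutia, and I.~Ventura.
Computing optimal islands. \emph{Operations Research Letters}, 39, 2011.

\bibitem{BMR}
P.~Berman, M.~Murzabulatov, and S.~Raskhodnikova.
Tolerant testers of image properties. arXiv:1503.01363. Preliminary version in \emph{ICALP}, 2016.

\bibitem{Bol78}
E.~Bolthausen.
Weak convergence of an empirical process indexed by the closed convex subsets of $I^2$. \emph{Z.\ Wahrscheinlichkeitstheorie verw.\ Gebiete}, 43, 1978.

\bibitem{Bro76}
E.~M. Bronshtein.
$\varepsilon$-entropy of convex sets and functions. \emph{Siberian Mathematical Journal}, 17, 1976.

\bibitem{CK80}
V.~Chv\'atal and G.~Klincsek.
Finding largest convex subsets. \emph{Congressus Numerantium}, 29, 1980.

\bibitem{Dud74}
R.~M. Dudley.
Metric entropy of some classes of sets with differentiable boundaries. \emph{Journal of Approximation Theory}, 10, 1974.

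\bibitem{EGR}
T.~Eden, L.~Glinskih, and S.~Raskhodnikova.
Fast agnostic learners in the plane. arXiv:2510.18057, October 2025, and revised version.

\bibitem{Efr65}
B.~Efron.
The convex hull of a random set of points. \emph{Biometrika}, 52, 1965.

\bibitem{EORW}
D.~Eppstein, M.~Overmars, G.~Rote, and G.~Woeginger.
Finding minimum area $k$-gons. \emph{Discrete \& Computational Geometry}, 7:45--58, 1992.

\bibitem{Fis95}
P.~Fischer.
More or less efficient agnostic learning of convex polygons. In \emph{COLT}, 1995.

\bibitem{HP}
S.~Har-Peled.
An output sensitive algorithm for discrete convex hulls. \emph{Computational Geometry}, 10, 1998. Also arXiv:2601.00392.

\bibitem{HY}
N.~Harms and Y.~Yoshida.
Downsampling for testing and learning in product distributions. In \emph{ICALP}, 2022. Also arXiv:2007.07449.

\bibitem{Jar26}
V.~Jarn\'{\i}k.
\"Uber die Gitterpunkte auf konvexen Kurven. \emph{Mathematische Zeitschrift}, 24, 1926.

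\bibitem{PRR06}
M.~Parnas, D.~Ron, and R.~Rubinfeld.
Tolerant property testing and distance approximation. \emph{Journal of Computer and System Sciences}, 72, 2006.

\bibitem{Ras03}
S.~Raskhodnikova.
Approximate testing of visual properties. In \emph{RANDOM}, 2003.

\end{thebibliography}
\end{document}
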